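# Depth-first search in logarithmic space on surfaces and their clique-sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a depth-first search tree of an undirected planar graph can be computed in deterministic logarithmic space. The same holds for clique-sums of graphs that have bounded genus after boundedly many vertices are deleted. This covers bounded-genus, single-crossing-minor-free and $K_7$-minor-free graphs. For digraphs of bounded genus we compute a depth-first search tree in $\mathsf{UL}\cap\mathsf{coUL}$. The previous bound was $\mathsf{AC}^1(\mathsf{UL}\cap\mathsf{coUL})$, even for planar digraphs.

## 1. Introduction

Given a graph or digraph and a vertex $r$, the *DFS problem* asks for a tree produced by some depth-first search from $r$. The *maximal path problem* asks for a path from $r$ that cannot be extended. It reduces to DFS: take the tree path to the first vertex that the search finishes.

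### Previous results

DFS reduces to weighted bipartite perfect matching [1, 2]. Chatterjee, Ghosh, Gurjar, Raj and Thierauf recently put the latter problem in $\mathsf{NC}$ [6], so DFS is now in $\mathsf{NC}$ for all digraphs. The reduction uses polylogarithmically many adaptive rounds and gives no logarithmic space bound.

The table lists the best bounds I know for restricted classes. The entries marked [7] come from the main theorem of Chauhan, Datta and Praveen. That theorem also puts DFS in $\mathsf L$ for graphs and digraphs of bounded treewidth.

| Problem | Previous bound | This paper |
|---|---|---|
| DFS, undirected planar | $\mathsf{UL}\cap\mathsf{coUL}$ [13, 4] | $\mathsf L$ |
| DFS, undirected bounded genus | $\mathsf{AC}^1(\mathsf{UL}\cap\mathsf{coUL})$ [7] | $\mathsf L$ |
| DFS, undirected single-crossing-minor-free | $\mathsf{NC}$ [7] | $\mathsf L$ |
| DFS, undirected $K_7$-minor-free | $\mathsf{NC}$ [1, 6] | $\mathsf L$ |
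| DFS, directed planar | $\mathsf{AC}^1(\mathsf{UL}\cap\mathsf{coUL})$ [3] | $\mathsf{UL}\cap\mathsf{coUL}$ |
| DFS, directed bounded genus | $\mathsf{AC}^1(\mathsf{UL}\cap\mathsf{coUL})$ [7] | $\mathsf{UL}\cap\mathsf{coUL}$ |
| Maximal path, undirected | $\mathsf L$ for planar graphs [7] | $\mathsf L$ for all the undirected classes above |

The first preprint of [3] announced a $\mathsf{UL}$ bound for planar digraphs. Later versions replaced it by the bound in the table.

### New results

The *torso* of a bag in a tree decomposition is the graph induced by the bag, with its intersection with each neighbouring bag made into a clique. Let $\mathcal V_g$ be the class of graphs with a tree decomposition in which every torso has Euler genus at most $g$ after at most $g$ vertices are deleted.

**Theorem 1.** For every fixed $g$, DFS trees and maximal paths of undirected graphs in $\mathcal V_g$ can be computed in $\mathsf L$.

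**Theorem 2.** For every fixed $g$, DFS trees and maximal paths of digraphs of Euler genus at most $g$ can be computed in $\mathsf{UL}\cap\mathsf{coUL}$.

Neither theorem needs an embedding or a decomposition as input.

Every class of bounded genus or bounded treewidth lies in some $\mathcal V_g$. So does every single-crossing-minor-free class, since its members are clique-sums of planar graphs and graphs of bounded treewidth [16]. Thilikos and Wiederrecht [18] proved that the $H$-minor-free graphs lie in some $\mathcal V_g$ whenever $H$ is a minor of a *shallow vortex grid*, and that $K_7$ is such a minor.

The algorithms of [3], and those of [7] for surfaces and excluded minors, recurse on balanced separators. This costs a logarithmic number of rounds. Our recursions may be deep, but each subproblem has an $O(\log n)$-bit description, and only one description is stored at a time.

## 2. Preliminaries

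We identify a vertex set with the subgraph it induces, and write $N(Z)$ for the set of neighbours of $Z$ outside $Z$. Inputs have no loops or parallel edges, though antiparallel arcs are allowed. Unspecified choices are made by taking the first valid option.

A function is *computable in* $\mathsf{UL}\cap\mathsf{coUL}$ if a logspace transducer computes it with an oracle from that class. Recall that $\mathsf L^{\mathsf{UL}\cap\mathsf{coUL}}=\mathsf{UL}\cap\mathsf{coUL}$ [17]. Logspace transducers, with or without such an oracle, are closed under a constant number of compositions. We use the following known results.

* **(T1)** Undirected connectivity is in $\mathsf L$ [15].
* **(T2)** For fixed $g$, one can test in logspace whether a graph has Euler genus at most $g$, and if so find such an embedding [10].
* **(T3)** Distances in planar digraphs are computable in $\mathsf{UL}\cap\mathsf{coUL}$ [5, 17].
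* **(T4)** In digraphs of bounded genus, one can decide reachability and find a directed path between given vertices in $\mathsf{UL}\cap\mathsf{coUL}$ ([12, 17]; see [7, Sections 2 and 4]).

In (T3) we may allow arc lengths $\ell\in\{0,1\}$, by replacing each arc by a path of $n\ell+1$ arcs. In (T4), a nonorientable embedding is handled by passing to its orientable double cover and erasing loops from the projected walk. We may assume that every vertex is reachable from $r$.

### Canonical paths

Fix a linear order on the edges. In a graph $J$, the edges whose ends are not connected by earlier edges form a spanning forest, computable in logspace by (T1). Call the paths of this forest *canonical in $J$*. The definition gives:

> **(H)** A canonical path of $J$ that lies in a subgraph $J'$ is canonical in $J'$.

### Normal trees

A *task* is a pair $(C,v)$, where $C$ is a connected vertex set and $v\in C$ is its *root*. A tree $S$ in $C$ rooted at $v$ is *normal* if

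* adjacent vertices of $C$ that both lie in $S$ are comparable in the ancestor order, and
* the neighbours in $S$ of each component of $C-S$ form a chain.

Every path starting at $v$ is normal. The spanning normal trees are exactly the DFS trees.

For a component $K$ of $C-S$, let $u_K$ be its deepest neighbour in $S$, and let $v_K\in K$ be a neighbour of $u_K$. The tasks $(K,v_K)$ are the *subtasks* of $S$. Attaching normal trees for any of the subtasks by the edges $u_Kv_K$ gives a normal tree again, since all neighbours of $K$ in $S$ lie on the path from $v$ to $u_K$.

**Lemma 3.** Suppose that certain $O(\log n)$-bit strings, called *states*, describe tasks. Suppose that a logspace procedure maps each state to a normal tree for its task, together with states for all the subtasks. Then a DFS tree for the task of any given state can be computed in logspace.

The procedure may also replace a state by another state for the same task, provided this cannot continue forever.

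*Proof.* Recursive application yields a spanning normal tree. To find the parent of $x$, store only the current state and the vertex to which its root is attached. If $x$ lies in the tree produced, report its parent. Otherwise overwrite the state by that of the subtask containing $x$. ∎

**Lemma 4 (covering a path).** Let $(C,v)$ be a task and $P$ a path in $C$. Suppose that a logspace rule supplies an $a$–$b$ path $Q(a,b)$ in $K$ whenever $K$ is a component of $C-P$, $a\in K\cap(N(P)\cup\{v\})$ and $b\in K\cap N(P)$.

Then one can compute in logspace a normal tree $S$ for $(C,v)$ that contains all vertices of $P$, and meets each component of $C-P$ either not at all or in a single path $Q(a,b)$.

*Proof.* Write $P=p_1\dots p_t$. Let $C_m$ consist of $p_1,\dots,p_m$ and the components of $C-P$ adjacent to them. Start with the task $(C_t,v)=(C,v)$. Given a task $(C_m,a)$, add the following path to the tree.

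* If $a=p_i$, add $p_i\dots p_m$.
* Otherwise $a$ lies in a component $K$ of $C-P$. Let $p_i$ be the neighbour of $K$ of least index, and let $b\in K$ be adjacent to $p_i$. Add $Q(a,b)\,p_i\dots p_m$.

Stop if $i=1$. Otherwise $C_{i-1}$ is a component of what remains of $C_m$, and we continue with its subtask. In the second case $C_{i-1}$ neither meets nor is adjacent to $K$. So $K$ is never entered again, and the next root lies on $P$ or is adjacent to it. Only $(m,a)$ has to be stored. ∎

## 3. Undirected planar graphs

**Proposition 5.** DFS in undirected planar graphs is in $\mathsf L$.

Fix an embedding of $G$ in the sphere and a spanning tree $T$ rooted at $r$.

### 3.1 Regions

A *region* is a nonempty set $C\subseteq V(G)-\{r\}$ such that $C$ and $G-C$ are both connected. The set $\delta(C)$ of edges leaving $C$ is a minimal cut, so its dual edges form a cycle. This orders $\delta(C)$ cyclically. An *interval* is a sequence of consecutive edges in this order. Each edge of $\delta(C)$ has an *inner* end in $C$ and an *outer* end.

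**Lemma 6.** Let $C$ be a region, let $S\subseteq C$ be connected and incident with an edge of $\delta(C)$, and let $K$ be a component of $C-S$. Then $K$ is a region, and $\delta(K)$ splits into two intervals:

* $\operatorname{new}(K)$, the nonempty set of edges from $K$ to $S$;
* $\operatorname{old}(K)=\delta(K)\cap\delta(C)$, which may be empty.

Moreover, $\operatorname{old}(K)$ is an interval of $\delta(C)$ and contains no edge incident with $S$.

*Proof.* The set $S$ is adjacent to $G-C$ and to every component of $C-S$. So $G-K$ is connected.

The sets $S$ and $G-C$ are disjoint and connected, and they lie on the same side of the dual cycle of $\delta(K)$. By the Jordan curve theorem, no four edges of $\delta(K)$ lead alternately to $S$ and to $G-C$. This gives the two intervals.

The dual edges of $\operatorname{old}(K)$ form a path contained in the dual cycle of $\delta(C)$, so they are consecutive there too. Each edge of $\operatorname{old}(K)$ joins $K$ to $G-C$, so it is not incident with $S$. ∎

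A vertex set $X$ *supports* an interval $I$ of $\delta(C)$ if $X\cap C=\emptyset$ and $X$ contains the outer ends of all edges of $I$.

For any vertex set $X$, define a walk on darts (oriented edges) as follows. From $(u,w)$, move to the next dart clockwise around $u$ if $w\in X$. Otherwise move to the dart that follows $(w,u)$ clockwise around $w$. Let $\operatorname{rim}(X,d,\ell)$ be the set of tails of the first $\ell\le 2|E(G)|$ darts of the walk that starts at the dart $d$. This set is connected.

**Lemma 7.** If $X$ supports a nonempty interval $I$ of $\delta(C)$, then some $\operatorname{rim}(X,d,\ell)$ is contained in $C$ and contains the inner ends of all edges of $I$.

*Proof.* Consider the walk for the set $V(G)-C$, started at a dart leaving $C$. It traces the face of $G[C]$ that contains $G-C$, and meets the edges of $\delta(C)$ in their cyclic order. Take its portion from the first to the last edge of $I$. Every dart in this portion either has its head in $C$ or belongs to $I$. Hence the walk for $X$ is the same on this portion. ∎

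The rim in Lemma 7 is computed from $X$ alone, without the rest of the boundary of $C$. This is what will keep our descriptions short.

A *tripod* is the union of the vertex sets of three paths of $T$ and one subwalk of a facial walk. Single vertices count as tripods. The next lemma adapts the Sperner argument used in the planar product structure theorem [9].

**Lemma 8.** If $\delta(C)$ is partitioned into three nonempty intervals, then some connected tripod $Y\subseteq C$ is incident with an edge of each.

*Proof.* For $u\in C$, let $T_u$ be the maximal initial segment inside $C$ of the tree path from $u$ to $r$. Let $U_i$ be the set of $u\in C$ for which $T_u$ is incident with an edge of the $i$th interval. Since $r\notin C$, we have $U_1\cup U_2\cup U_3=C$.

The closed dual faces of the vertices of $C$ form a disc, whose boundary is divided into three arcs by the intervals. The union of the closed dual faces of $U_i$ contains the $i$th arc. A standard form of Sperner's lemma says that three closed sets that cover a disc, and contain its three boundary arcs respectively, have a common point. So some $u_1\in U_1$, $u_2\in U_2$, $u_3\in U_3$ lie on a common face of $G$.

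The boundary walk of that face crosses $\delta(C)$ at most twice, since $\delta(C)$ is dual to a cycle. Its vertices in $C$ therefore form one subwalk. Take this subwalk together with $T_{u_1},T_{u_2},T_{u_3}$. ∎

### 3.2 States

A *name* is an expression for a vertex set, built from tripods by three operations:

1. the union of two sets;
2. passing from $X$ to $\operatorname{rim}(X,d,\ell)$;
3. passing from $X$ to the canonical path between two given vertices of $G[X]$.

Its *size* is the number of tripods and operations in it. A name of constant size takes $O(\log n)$ bits and can be evaluated in logspace.

A state describes a task $(C,v)$ in which $C$ is a region and $v$ is incident with $\delta(C)$. It consists of $v$ and a partition of $\delta(C)$ into nonempty intervals, called *sides*. Each side is stored as its two extreme edges and a name of a set that supports it. We require:

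* there are at most five sides, and their names have size at most $27$;
* if there are more than three sides, then one of them, $F$, contains an edge at $v$ and has a name of size at most $7$.

The set $C$ is recovered as the component of $v$ after all the supporting sets are deleted from $G$.

We begin with the tree $\{r\}$. Each of its subtasks is a region with one side, supported by $\{r\}$. It remains to give the procedure required by Lemma 3.

### 3.3 The transition

**At most three sides.** Take $S=\{v\}$. For a subtask $(K,v_K)$, the interval $\operatorname{old}(K)$ splits into at most four intervals, each inside an old side. These inherit their names. The interval $\operatorname{new}(K)$ is supported by $\{v\}$ and contains an edge at $v_K$, so it serves as $F$.

**Four or five sides.** Let $X_F$ be the named support of $F$, and let $e_F\in F$ be an edge at $v$. Group the other sides into two nonempty intervals $I_1,I_2$ of at most two sides each.

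By Lemma 8 there is a connected tripod $Y\subseteq C$ incident with $F$ and with edges $e_1\in I_1$ and $e_2\in I_2$. Let $P$ be the canonical path of $Y$ between the inner ends of $e_1$ and $e_2$. It has a name of size $2$.

We apply Lemma 4 to $P$ with the following rule. Let $K$ be a component of $C-P$. By Lemmas 6 and 7, some rim $W_K$ of $P$ satisfies $K\cap N(P)\subseteq W_K\subseteq K$. It has a name of size $3$.

* Suppose $v\notin K$. Let $Q(a,b)$ be canonical in $W_K$. Then $P\cup Q(a,b)$ has a name of size $7$.
* Suppose $v\in K$. By Lemma 7, some rim of $X_F$ lies in $C$ and contains both $v$ and a vertex of $Y$. In the union of this rim and $Y$, follow a canonical path from $v$ to $P$, and stop just before it first meets $P$. The resulting path $Z$ lies in $K$, ends in $W_K$, and has a name of size at most $11$. Let $Q(a,b)$ be canonical in $Z\cup W_K$. It has a name of size at most $16$.

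Let $S$ be the resulting normal tree, and let $(C',v')$ be a subtask. The set $C'$ lies in one component $K$ of $C-P$, so $\operatorname{new}(C')$ is supported by $P\cup(S\cap K)$. The tree $S$ is incident with $e_1$, $e_F$ and $e_2$. By Lemma 6, $\operatorname{old}(C')$ lies in one of the three gaps of $\delta(C)$ between these edges.

*Case 1: $\operatorname{old}(C')$ is empty, or lies in the gap between $e_i$ and $e_F$ for some $i$.* It then consists of an interval of $I_i$ followed by an interval of $F$, either of which may be empty. The first gives at most two sides with inherited names. We merge the second with $\operatorname{new}(C')$ into one side, supported by
$$X_F\cup P\cup(S\cap K).$$
This set has a name of size at most $7+2+16+2=27$. There are at most three sides, so the state is valid.

*Case 2: $\operatorname{old}(C')$ is nonempty and lies in the gap between $e_1$ and $e_2$.* It avoids $F$, so it gives at most four sides with inherited names.

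We claim that $v\notin K$. By Lemma 6 applied to $P$, the set $\delta(K)\cap\delta(C)$ is an interval avoiding $e_1$ and $e_2$. It contains $\operatorname{old}(C')$, so it cannot contain $e_F$. This proves the claim.

Thus $\operatorname{new}(C')$ has a support with a name of size at most $7$. It contains an edge at $v'$, so it serves as the new $F$.

All the tripods and rims used are found by trying their polynomially many parameters. The transition is therefore a constant composition of logspace procedures. Lemma 3 proves Proposition 5. ∎

## 4. Directed planar graphs

**Proposition 9.** DFS in planar digraphs is computable in $\mathsf{UL}\cap\mathsf{coUL}$.

The proof combines layering by nested cycles, as in [13, 3], with face potentials for planar flows, as in [14].

By adding a vertex, we may assume that $r$ has one outgoing arc and no incoming arc. Draw $G$ in the plane with $r$ on the outer face $f_0$, drawing antiparallel arcs separately. Write $\operatorname{left}(e)$ and $\operatorname{right}(e)$ for the faces beside an arc $e$. A directed cycle is *clockwise* if its interior is on its right.

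*Left-first search* is the depth-first search that scans the arcs leaving each vertex in clockwise order, starting from the arc by which the vertex was entered. We compute its tree.

### 4.1 Isolating the clockwise cycles

Form an auxiliary planar digraph whose nodes are the vertices and faces of $G$. It has

* an arc $\operatorname{right}(e)\to\operatorname{left}(e)$ of length $0$, for each arc $e$;
* an arc $f\to v$ of length $1$ and an arc $v\to f$ of length $0$, for each vertex $v$ on a face $f$.

Let $d$ denote distance from $f_0$, computed by (T3). Then $d(\operatorname{left}(e))\le d(\operatorname{right}(e))$ for every arc $e$. The faces at a vertex $v$ have values in $\{d(v)-1,d(v)\}$, and the smaller value occurs.

Call $e$ a *contour arc* if $d(\operatorname{left}(e))<d(\operatorname{right}(e))$. Both its ends then have value $d(\operatorname{right}(e))$. A *cluster* is a connected component of the graph formed by the contour arcs. A *ring* is a cycle in the underlying undirected multigraph of a cluster.

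**Lemma 10.** Every contour arc lies on exactly one ring. Every ring is a clockwise directed cycle, and its interior is a face of its cluster.

*Proof.* Going clockwise around a vertex, the face value rises by one at each outgoing contour arc and falls by one at each incoming contour arc. It changes nowhere else. So a cluster $H$ is Eulerian, and each of its arcs lies on a ring.

All vertices of $H$ have the same value $k$. Let $e$ be an arc of $H$. A shortest auxiliary path from $f_0$ to $\operatorname{left}(e)$ uses only nodes of value less than $k$. Drawn in the plane, it therefore meets no vertex of $H$ and crosses no arc of $H$. So every arc of $H$ has the unbounded face of $H$ on its left.

It follows that every ring of $H$ is directed clockwise and has no arc of $H$ inside it. Its interior is then the face of $H$ to the right of each of its arcs. Thus each arc determines its ring. ∎

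Rings of different clusters are disjoint. Hence any two rings have nested or disjoint interiors.

Obtain $G'$ from $G$ by deleting every arc that lies inside a ring and has its head on that ring. No contour arc is deleted.

**Lemma 11.** Every vertex is reachable from $r$ in $G'$, and every clockwise cycle of $G'$ is a ring.

*Proof.* Take a directed walk in $G$ from $r$ to a given vertex with the fewest non-contour arcs. Suppose it uses an arc that lies inside a ring $O$ and has its head on $O$. Since $r$ is outside $O$, the walk met $O$ earlier. Rerouting along $O$ lowers the count, a contradiction. This proves the first claim.

Let $Z$ be a clockwise cycle of $G'$, and let $k$ be the least value of a vertex of $Z$. An auxiliary path can enter the interior of $Z$ only through a vertex of $Z$. So all faces of $G$ inside $Z$ have value at least $k$.

Let $v\in Z$ have value $k$, and let $e$ be the arc of $Z$ entering $v$. Then $d(\operatorname{right}(e))=k$. Some face at $v$ has value $k-1$, so there are contour arcs at $v$.

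If $e$ were not a contour arc, it would lie in an angle between consecutive contour arcs at $v$ in which the faces have value $k$. That angle is on the right of those arcs, so it is inside a ring through $v$. But then $e$ would have been deleted.

So $e$ is a contour arc, and its tail has value $k$. Repeating the argument backwards around $Z$ shows that $Z$ is a ring. ∎

### 4.2 The left-first tree

From now on, faces are those of $G'$. Let $T$ be the left-first search tree of $G'$. The duals of the non-tree arcs form a spanning tree $T^*$ of the dual, which we root at $f_0$. The faces below the dual of a non-tree arc are exactly those inside its fundamental cycle.

**Lemma 12.**

1. Each ring $O$ has exactly one arc $e_O$ outside $T$.
2. Going down $T^*$, the arcs $e_O$ are crossed from left to right, and all other non-tree arcs are crossed from right to left.
3. $T$ is the left-first search tree of $G$.

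*Proof.* Consider the closed curve that starts in $f_0$ beside $r$ and runs clockwise around $T$. It crosses each non-tree arc once near each end. The search scans the arcs in the order in which this curve passes their tails.

Let $e$ be a non-tree arc whose head is not an ancestor of its tail. Its head is finished when $e$ is scanned, so the curve crosses $e$ first near its head. At that crossing the curve enters the fundamental cycle of $e$. Since it is turning clockwise around the head, it passes from the right of $e$ to the left. So the interior of the fundamental cycle is on the left of $e$.

Consequently, an arc that $T^*$ crosses from left to right leads to an ancestor of its tail, and its fundamental cycle is a clockwise directed cycle. By Lemma 11 this cycle is a ring.

Conversely, $T^*$ must enter the interior of each ring $O$, so it crosses some arc $e_O$ of $O$ from left to right. The fundamental cycle of $e_O$ is a ring containing $e_O$, so it is $O$. This proves 1 and 2.

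For 3, write the tree path $O-e_O$ as $o_0\dots o_t$. The tree arc entering $o_i$ is not inside $O$. Since $O$ is clockwise, the search scans the arc of $O$ leaving $o_i$ before any arc that leaves $o_i$ inside $O$. Hence all vertices of $O$ are discovered before any arc inside $O$ is scanned. If the deleted arcs are restored, each is scanned only after its head has been discovered. So the tree does not change. ∎

### 4.3 Computing the tree

Define the *anchor* of a ring $O$ to be the face $a_O=\operatorname{right}(e_O)$. Add a formal outermost ring that encloses everything and has anchor $f_0$. Lemma 12 gives:

> **(A)** If $O$ is the innermost ring enclosing a face $f$, then the path of $T^*$ from $a_O$ to $f$ crosses arcs only from right to left.

**Testing a non-contour arc.** Let $e$ be a non-contour arc of $G'$, and let $O$ be the innermost ring enclosing it. Given $a_O$, we decide whether $e\in T$ as follows.

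Use (T3) to find any directed path in $G'$ from $r$ to the head of $e$. Let $q$ be its indicator function on arcs. Let $p$ be the indicator function of the unknown tree path with the same ends. Then $p-q$ is a circulation. So there is a function $\varphi$ on faces with $\varphi(a_O)=0$ and
$$\varphi(\operatorname{left}(h))=\varphi(\operatorname{right}(h))+q(h)-p(h)\qquad\text{for every arc }h.$$

Give the dual arc $\operatorname{right}(h)\to\operatorname{left}(h)$ the length $q(h)$, and let $D$ denote distance from $a_O$. Since $p\ge0$, we have $\varphi\le D$. Since $p$ vanishes outside $T$, the path in (A) has length exactly $\varphi(f)$. Hence $\varphi=D$ on both faces beside $e$, and
$$p(e)=q(e)+D(\operatorname{right}(e))-D(\operatorname{left}(e)).$$
We compute this value by (T3). The arc $e$ is in $T$ exactly when $p(e)=1$.

**Finding an anchor.** Let $O$ be a ring of a cluster $H$, and let $O^+$ be the innermost ring strictly enclosing $O$. Given $a_{O^+}$, we find $a_O$ as follows.

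By Lemmas 10 and 12, $T\cap H$ is a spanning tree of $H$. Its top vertex $z$ is the only vertex of $H$ entered by a non-contour tree arc. By the definition of $G'$, no arc of $G'$ with its head in $H$ lies inside a ring of $H$. So every non-contour arc with its head in $H$ has innermost ring $O^+$, and the preceding test finds $z$.

Each edge of $H$ lies on only one cycle. So exactly one vertex of $O$ is connected to $z$ in $H-E(O)$, ignoring directions. This vertex starts the tree path $O-e_O$, and $e_O$ is the arc of $O$ entering it.

**The algorithm.** To find the anchor of a ring, pass through the rings enclosing it from the outside inwards, storing only the current ring and its anchor. Rings and their nesting are computed from $d$ by undirected connectivity in the graph and its dual. Non-contour arcs are then decided by the test above, and contour arcs by Lemma 12(1). The children of each vertex are ordered clockwise from its entering arc. This proves Proposition 9. ∎

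## 5. Bounded genus

**Proposition 13.** For fixed $g$, DFS for Euler genus at most $g$ is in $\mathsf L$ for graphs, and in $\mathsf{UL}\cap\mathsf{coUL}$ for digraphs.

As in [7], we cut along nonseparating cycles. We choose these cycles to be directed, so that the search can traverse each one in a single pass.

*Proof.* We use induction on $g$, starting from Propositions 5 and 9. We describe the directed case. The undirected case is the same argument for symmetric digraphs, with (T1) and canonical paths in place of (T4).

**A composition rule.** Let $S$ be either a directed path from $r$, or an ordered DFS tree of the strong component of $r$. List the arcs leaving $V(S)$ as $e_1,e_2,\dots$ in the order in which their tails finish in $S$, breaking ties by input order. Let $W_j$ be the set of vertices reachable in $G-S$ from the head of $e_j$ but from no earlier head.

Attach by $e_j$ a DFS tree of each nonempty $W_j$, rooted at the head of $e_j$. The result is a DFS tree of $G$. It comes from a search that, at each vertex of $S$, scans the arcs leaving $V(S)$ last. Indeed, if $S$ is a path, all of $S$ is discovered first. If $S$ spans the strong component of $r$, no arc returns to $S$ from outside.

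**Reduction to strongly connected digraphs.** Suppose we can handle strong components, and apply the rule to them recursively. Each $W_j$ is a union of strong components of $G$.

To locate a vertex $x$, it suffices to store the current root $w$ and the arc entering it. If $x$ is not in the strong component of $w$, move along the first listed arc whose head can reach $x$ in $G$. This is correct because, by induction, the current subproblem contains every walk of $G$ from $w$ to $x$. (For acyclic digraphs this is the lexicographic path rule of [8].)

**Reducing the genus.** Let $G$ be strongly connected and of Euler genus exactly $g\ge1$. Consider a cellular embedding in a surface $\Sigma$ of that Euler genus. We use homology over $\mathbb Z_2$.

For each vertex $u$, compute directed paths $A_u$ from $r$ to $u$ and $B_u$ from $u$ to $r$. Consider the closed walks
$$A_uB_u\quad(u\in V(G)),\qquad A_u\,e\,B_w\quad(e=(u,w)\in E(G)).$$
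At least one of them is homologically nonzero. Otherwise $A_u+e+A_w$ would be null-homologous for every arc $e=(u,w)$. Summing over the edges of any undirected cycle would show that the cycle is null-homologous. This is impossible, since the cycles of $G$ generate $H_1(\Sigma;\mathbb Z_2)\ne0$.

Take a shortest nonzero closed subwalk $x_0\dots x_t$ of such a walk. Erase its loops: jump to the last occurrence of the current vertex before position $t$, take one step, and repeat. The skipped parts are shorter closed subwalks, so they are null-homologous. What remains is a directed cycle $Z$ of nonzero class, which is therefore nonseparating. Cutting $\Sigma$ along $Z$ and capping the holes shows that $G-V(Z)$ has Euler genus less than $g$.

The algorithm tries all closed subwalks of the listed walks and erases their loops. It uses (T2) to select a cycle $Z$ for which every weak component of $G-V(Z)$ has Euler genus less than $g$.

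Let $S$ follow a path from $r$ until it first meets $Z$, and then run through all vertices of $Z$. Apply the composition rule, handling each $W_j$ by induction. The total number of compositions depends only on $g$. ∎

This proves Theorem 2.

## 6. Clique-sums

Let $G\in\mathcal V_g$ be connected, and put $k=8g+16$. A *piece* is a connected set $K$ with $|N(K)|\le k$. It is stored as $N(K)$ and one vertex of $K$. The set $V(G)$ is a piece.

For a graph $J$ and $B\subseteq V(J)$, we define two graphs. The *torso* of $B$ is $J[B]$ with the neighbourhood of each component of $J-B$ made into a clique. The *star graph* $J\langle B\rangle$ is $J[B]$ together with one new vertex for each distinct such neighbourhood, adjacent to exactly that neighbourhood. The new vertices are called *stars*.

### 6.1 Decomposing a piece

We decompose $G$ from the top down, in the usual style of Robertson and Seymour. The treatment of crossing $3$-separations is inspired by Grohe's quasi-4-connected components [11].

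**Lemma 14.** Given a piece $K$, one can find in logspace disjoint sets $X,B\subseteq K$, with $|X|\le4k$ and $X\cup B\neq\emptyset$, such that:

1. every component of $K-X-B$ is a piece with at most three neighbours in $B$;
2. for every connected $C\subseteq K-X$, the graph $G[C]\langle B\cap C\rangle$ has Euler genus at most $g$.

*Proof.* Put $A=N(K)$ and $J=G[K\cup A]$. If $|A|<k$, let $X$ be one vertex of $K$ and let $B=\emptyset$. So assume $|A|=k$. We describe polynomially many candidates, show that a good candidate gives the lemma, and show that a good candidate exists.

**Step 1: the candidates.** Choose $X_0\subseteq V(J)$ with $|X_0|\le4g+4$. Call a connected subset of $K-X_0$ *thin* if it has at most two neighbours in $J-X_0$.

Suppose two thin sets meet or are adjacent, and neither contains the other. Then each contains a neighbour of the other, so their union is thin. Hence the maximal thin sets are pairwise disjoint and nonadjacent.

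Obtain $J'$ from $J-X_0$ by contracting each maximal thin set into one of its neighbours, or deleting it if it has none. Thus a maximal thin set with two neighbours is replaced by an edge. Put $K'=K\cap V(J')$. Then
$$|N_{J'}(Z)|\ge3\quad\text{for every nonempty }Z\subseteq K'.\tag{1}$$
Otherwise a component of $J'[Z]$, together with the maximal thin sets adjacent to it, would be thin.

Next choose $X_1\subseteq K'$ with $|X_1|\le3k$. Call a component $D$ of $J'[K'-X_1]$ *large* if it has more than $k/2+3$ neighbours in $J'$. A *lump* of a large $D$ is a maximal subset of $D$, not necessarily connected, with exactly three neighbours in $J'$. Lumps have the following properties in $J'$.

* **(a)** Distinct lumps are disjoint. Otherwise (1) and the submodularity of $|N_{J'}(\cdot)|$ show that their union has three neighbours.
* **(b)** Every component of a lump has the same three neighbours. This follows from (1).
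* **(c)** At most one edge joins two lumps. The union of two adjacent lumps has at least four neighbours, so each has exactly one neighbour in the other.

Let $\widehat D$ be $J'[D]$ with each lump identified to a single vertex. Call $(X_0,X_1)$ *good* if $\widehat D$ has Euler genus at most $g$ for every large $D$.

Thin sets and lumps are found by trying all separators of size at most three. By (T1) and (T2), we can therefore search for a good pair in logspace.

**Step 2: a good pair suffices.** Put $X=(X_0\cap K)\cup X_1$. Let $B$ contain, for each large $D$, the vertices of $D$ in no lump and the ends of all edges between distinct lumps.

Associate a *terminal* with each of the three neighbours $y$ of a lump $Z$. If $y$ lies in another lump, the terminal is the unique neighbour of $y$ in $Z$. Otherwise it is $y$ itself. Every neighbour of $Z-B$ in $J'$ is a terminal of $Z$.

Let $M$ be a component of $K-X-B$, and consider its neighbours outside $X_0$. There are three possibilities.

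* $M$ is a maximal thin set. It has at most two such neighbours, and if it has two they are adjacent in $J'$.
* $M\cap K'$ is a component $D$ that is not large. There are at most $k/2+3$ such neighbours, and none is in $B$.
* $M\cap K'$ lies in a lump. All such neighbours are terminals of that lump.

In each case $|N(M)|\le k/2+3+4g+4<k$. This proves 1. It also gives $M\ne K$, so $X\cup B\ne\emptyset$.

For 2, we may assume that $C$ meets $B$. Then $C\cap K'$ lies in a single large $D$. Embed $\widehat D$ in a surface of Euler genus at most $g$.

The vertex representing a lump $Z$ has one edge for each neighbour of $Z$ in $D$. Subdivide these at most three edges, and join the subdividing vertices pairwise within a small disc. Let them represent the corresponding terminals. Then contract all edges whose ends represent the same vertex of $D$.

The resulting embedded graph contains $J'[B\cap D]$. For each lump, its terminals in $D$ form a clique and are adjacent to an extra vertex belonging to that lump. These extra vertices supply the stars of degree three. Stars of smaller degree can be drawn beside an edge or a vertex. This proves 2.

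**Step 3: a good pair exists.** Call a vertex set a *centre* of a graph if each component left by its deletion contains at most $k/2$ vertices of $A$.

If $J$ has a centre of size at most $4g+4$, take it as $X_0$ and take $X_1=\emptyset$. Then no $D$ is large, and the pair is good. So assume that $J$ has no such centre.

Consider triples $(h,X_0,B_0)$ such that

* $0\le h\le g$ and $|X_0|\le g+3(g-h)$, and
* $B_0$ is a centre of $J-X_0$ whose torso embeds in a surface of Euler genus at most $h$.

Such a triple exists with $h=g$. Indeed, $J\in\mathcal V_g$, and every tree decomposition of $J$ has a bag that is a centre. Let $X_0$ be the at most $g$ exceptional vertices of that bag, and let $B_0$ be the rest.

Choose a triple with $h$ least, and form $J'$ from its $X_0$. The image of $B_0$ under the contractions is a centre of $J'$, and its torso is a minor of the original torso. Conversely, every centre of $J'$ is a centre of $J-X_0$ with the same torso. We may therefore replace $B_0$ by a smallest centre of $J'$ whose torso $\tau$ embeds in a surface of Euler genus at most $h$. Fix such an embedding.

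*Every triangle $\Delta$ of $\tau$ bounds a face (not necessarily a disc).* If $\Delta$ were nonseparating, the triple $(h-1,X_0\cup\Delta,B_0-\Delta)$ would contradict the choice of $h$. So $\Delta$ separates the surface into two sides.

Since $X_0\cup\Delta$ is not a centre of $J$, some component $M$ of $J'-\Delta$ contains more than half of $A$. The set $M\cap B_0$ is connected in $\tau-\Delta$, so it lies on one side. Let $U$ be the set of vertices of $\tau$ on the other side.

A component of $J'-(B_0-U)$ that meets $U$ is a component of $J'-\Delta$ different from $M$. Every other component of $J'-(B_0-U)$ is a component of $J'-B_0$. So $B_0-U$ is a centre whose torso is a subgraph of $\tau$. By minimality $U=\emptyset$, and that side of $\Delta$ is a face.

*The graph $\tau$ has no $K_4$.* Otherwise the four faces bounded by its triangles would close up to form the whole surface. Then $|B_0|=4$, and $X_0\cup B_0$ would be a centre of $J$ of size at most $4g+4$.

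It follows that every component of $J'-B_0$ has at most three neighbours. Also $J'\langle B_0\rangle$ embeds in the same surface, with each star of degree three placed in the face bounded by its neighbours.

Let $X_1$ be the set of vertices of $K'$ that are neighbours of a component of $J'-B_0$ meeting $A$. Then $|X_1|\le3k$. If a component $D$ of $J'[K'-X_1]$ meets such a component, it is contained in it. It then has at most $k/2+3$ neighbours, so it is not large.

Now let $D$ be large. Every component of $J'-B_0$ that meets $D$ avoids $A\cup X_1$, so it is contained in $D$. By (1) it has exactly three neighbours. All such components with the same neighbours lie in a single lump.

Map each vertex of $D-B_0$ to its star in $J'\langle B_0\rangle$, and fix the vertices of $D\cap B_0$. The lumps, and the single vertices in no lump, have pairwise disjoint images. By (b) and (c), one component of each lump is enough to realise all adjacencies of $\widehat D$. Hence $\widehat D$ is a minor of $J'\langle B_0\rangle$, and the pair is good. ∎

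### 6.2 Covering the set $B$

Call a sequence of disjoint paths $Q_1,Q_2,\dots$ *greedy in* a graph $J$ if each $Q_i$ is canonical in $J-Q_1-\dots-Q_{i-1}$. By (H), restricting a greedy sequence to an induced subgraph, and listing the resulting maximal subpaths in order, gives a greedy sequence in that subgraph.

**Lemma 15.** Let $(C,v)$ be a task and let $\emptyset\ne B\subseteq C$. Suppose that $G[C]\langle B\rangle$ has Euler genus at most $g$. Suppose also that each component of $C-B$ has at most three neighbours in $B$, and that the component containing $v$, if there is one, has at most two.

Then one can compute in logspace a normal tree $S\supseteq B$ for $(C,v)$, together with a greedy sequence in $C-B$ that partitions $V(S)-B$. Each path of the sequence runs downwards in $S$, and its last vertex has a child in $B$.

*Proof.* By Proposition 13, compute a DFS tree of the star graph, rooted at $v$ or at the star representing $v$. By the hypotheses, each star has at most two neighbours among its descendants.

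We expand the stars one at a time. Each expansion keeps the tree normal and preserves all ancestor relations among the other vertices.

Let $s$ be a star, and let $U$ be the union of the components it represents. Each of these components is adjacent to all neighbours of $s$. Let $u=v$ if $s$ is the root. Otherwise let $u\in U$ be a neighbour of the parent of $s$.

*No child.* Delete $s$. Its neighbours are all ancestors of $s$, so they form a chain.

*One child $b$.* Replace $s$ by a canonical path $Q$ of $U$ from $u$ to a neighbour of $b$. At most one neighbour of $s$ lies strictly below $b$. So $Q$ and the neighbours of $s$ lie on one chain.

*Two children $b,c$.* Attach $b$ by a path $Q$ as before. Let $R$ be the component of $c$ in $(U-Q)\cup\{c\}$. Let $z$ be the deepest vertex of the path $Q\,b$ that has a neighbour in $R$. It exists because the component of $U$ containing $Q$ is adjacent to $c$.

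If $z$ is adjacent to $c$, make $c$ a child of $z$. Otherwise some component of $U-Q$ is adjacent to both, and we join $z$ to $c$ through a canonical path $Q'$ of that component. The vertex $c$ keeps its subtree.

No vertex of $R$ has a neighbour on $Q\,b$ below $z$. So the tree neighbours of $R-c$ lie on the chain ending at $c$. The tree neighbours of the other components of $U-Q$ lie on the chain ending at $b$. The tree therefore remains normal.

Each expansion depends only on the parent and children of its own star, and the other expansions do not change these. So all expansions can be computed independently in logspace. ∎

### 6.3 Proof of Theorem 1

A state consists of a piece $K$, a greedy sequence $Q_1,\dots,Q_m$ in $K$, and a vertex $v$. Its task is $(C,v)$, where $C$ is the component of $v$ in $K-Q_1-\dots-Q_m$. We maintain the following invariant.

> Each $Q_i$ runs downwards in the tree built so far, and its last vertex has a child in $N(K)$.

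These children are distinct, so $m\le k$. Each path is stored by its two ends. A state therefore has $O(\log n)$ bits and can be decoded in logspace. Initially $K=V(G)$, $m=0$ and $v=r$.

Given a state, compute $X$ and $B$ by Lemma 14. If $C$ meets $X\cup B$, build a normal tree $S$ in three stages. At the start, $(C,v)$ is the only pending task. Whenever a tree is added in a task, that task is replaced by its subtasks.

1. For each $x\in X\cap C$ not yet in the tree, add the canonical path to $x$ from the root of the pending task containing $x$. This takes at most $4k$ rounds.
2. In every pending task $(C_1,v_1)$ that meets $B$, add a canonical path from $v_1$ that meets $B$ exactly in its last vertex $b$.
3. In every pending task $(C_2,v_2)$ that meets $B$, apply Lemma 15 to $B\cap C_2$.

Lemma 14 supplies the hypotheses of Lemma 15, except for the condition on the root. For that condition, note that $v_2$ is adjacent to the path added in stage 2 to the task $C_1\supseteq C_2$. So if $v_2\notin B$, its component in $C_1-B$ is adjacent to $b$. Since $b\notin C_2$, its component in $C_2-B$ has at most two neighbours in $B\cap C_2$.

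Append the new paths to $Q_1,\dots,Q_m$ in order of construction. Through stage 2, the sequence is greedy in $K$. Restrict it to $K-X-B$. It remains greedy there when the paths of stage 3 are appended, because each component of $C_2-B$ is a component of $K-X-B$ minus the paths listed before stage 3.

Let $(C',v')$ be a subtask of $S$. Since $S$ contains $C\cap(X\cup B)$, the set $C'$ lies in a component $M$ of $K-X-B$, and $M$ is a piece. Restrict the sequence to $M$. This gives a greedy sequence in $M$, and $C'$ is a component of what is left when its paths are deleted.

The last vertex of each restricted path has a child outside $M$. This child is either the next vertex of the original path or a vertex of $N(K)\cup B$. In both cases it lies in $N(M)$. So we have a valid state for $(C',v')$.

If $C$ misses $X\cup B$, we keep the task and restrict the state in the same way to the component of $K-X-B$ containing $C$. The piece becomes strictly smaller, so this cannot continue forever.

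Each transition is a constant composition of logspace procedures. Lemma 3 now proves Theorem 1. ∎

## 7. What remains open

Theorem 1 does not cover every proper minor-closed class, because our argument does not handle vortices. Improving Theorem 2 to $\mathsf L$ would put directed planar reachability in $\mathsf L$, since a DFS tree spans exactly the vertices reachable from its root.
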